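\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Cycles in Color-Critical Graphs without Kempe Changes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\baselineskip 16pt

\vspace{-2pc}
\begin{abstract}
Moore and West [2021] proved that when deleting an edge $e$ makes a
non-$k$-colorable graph $k$-colorable, at least $\prod_{i=1}^{r-1}(k-i)$ cycles
of length $1\bmod r$ pass through $e$, for each $r$ with $2\le r\le k$.  Their
proof permutes the colors on a generalized Kempe chain.  We give a proof in
which no colors are permuted.  We split one color class in two and use the fact
that an optimal coloring has a path visiting its classes in any prescribed
order, which takes three sentences to prove.

We also prove the companion theorem of Moore and West on circular coloring,
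replacing their induction with a single shortest-path computation.
\end{abstract}

\section{Introduction}

A graph that needs three colors contains an odd cycle.  Tuza~\cite{Tuz} extended
this by showing that a non-$k$-colorable graph contains a cycle of length
congruent to $1$ modulo $k$.  A large chromatic number also forces long paths:
Gallai~\cite{Gal} and Roy~\cite{Roy}, and independently Hasse and Vitaver,
proved that every orientation of a non-$k$-colorable graph contains a directed
path of length $k$.  Both results follow from Tuza's refinement~\cite{Tuz} of a
theorem of Minty~\cite{Min} on orientations.  (All graphs here are finite and
simple.)

Later work counts the cycles.  For $k\ge3$, Brewster, McGuinness, Moore, and
Noel~\cite{BMMN} found $(k-1)!/2$ cycles of length divisible by $k$ in every
non-$k$-colorable graph.  Moore and West~\cite{MW} strengthened Tuza's theorem
as follows.

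\begin{theorem}[Moore and West~\cite{MW}]\label{main}
Let $e$ be an edge of a non-$k$-colorable graph $G$ such that $G-e$ is
$k$-colorable.  For $2\le r\le k$, at least $\prod_{i=1}^{r-1}(k-i)$ cycles of
length congruent to $1$ modulo $r$ pass through $e$.
\end{theorem}

The proof in~\cite{MW} uses {\it generalized Kempe chains}, attributed there to
Neumann-Lara and Toft.  A cyclic permutation of $r$ colors defines a digraph.
The permutation is applied to the vertices reachable from one end of $e$, the
new coloring is shown to be proper on $G-e$, and the two colorings are compared
at $e$.  This is the simplest earlier proof that we know.  The same recoloring
is used by Kim and Picollelli~\cite{KP} and by Choi and Sieniawski~\cite{CS} in
their work on the minimum numbers of cycles of lengths $0$ and $1$ modulo $k$.

We show that Theorem~\ref{main} follows directly from the easy, acyclic case of
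the Gallai--Roy Theorem.  In a proper $k$-coloring of $G-e$, split the class
containing the ends of $e$ into two parts, with one end in each.  However this
is done, the result is an optimal coloring of $G$, so some path runs from the
first part to the second through any prescribed $r-1$ other classes.  These
paths of length $r$ cross every split, and hence they can be strung together
to join the ends of $e$.

From~\cite{MW} we keep the use of a reachable set and the idea of finding one
cycle for each list of colors.  The color permutation, the check that it leaves
the coloring proper, and the comparison of two colorings all disappear.  To
apply the Gallai--Roy Theorem we need only that a subset of an independent set
is independent, and we prove the case of that theorem that we use.  The original
proof is itself short, so the gain is more in what must be checked than in
length.  We are not aware of an earlier derivation of Theorem~\ref{main} along
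these lines.

\bigskip
Moore and West also studied circular coloring.  A {\it $(k,d)$-coloring} of $G$
is a map $\phi\colon V(G)\to\mathbb Z_k$ such that
$\phi(v)-\phi(u)\in\{d,\ldots,k-d\}$ for every edge $uv$.  When $k$ and $d$ are
relatively prime, work of Zhu~\cite{Zhu} gives $2d-1$ congruence classes modulo
$k$ such that a graph with no $(k,d)$-coloring has a cycle with length in one of
them.  Moore and West reduced the number of classes to $d$ by recoloring
repeatedly.  In Section~\ref{sec:circ} we obtain their result in one step.

\section{Proper Coloring}

We begin with the acyclic case of the Gallai--Roy Theorem and its standard
proof.  See de Werra and Hansen~\cite{WH} for more on paths that meet every
color once.

\begin{lemma}\label{path}
If $G$ is not $k$-colorable and $V(G)$ is the disjoint union of independent sets
$U_0,\ldots,U_k$, then $G$ has a path $u_0,\ldots,u_k$ with $u_i\in U_i$ for all
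$i$.
\end{lemma}

\begin{proof}
Direct each edge toward the set with larger index, and label each vertex with
the length of a longest directed path ending there.  The label increases along
every edge, so the labels form a proper coloring, and hence some label is at
least $k$.  A directed path of length $k$ must visit $U_0,\ldots,U_k$ in order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $e=xy$, and fix a proper $k$-coloring of $G-e$.  Call the class containing
$x$ by the name $V_r$.  Choose a list $V_1,\ldots,V_{r-1}$ of distinct other
classes, in one of $\prod_{i=1}^{r-1}(k-i)$ ways, and let $V_{r+1},\ldots,V_k$
be the rest.  A {\it lap} is a walk of length $r$ that starts in $V_r$ and then
visits $V_1,\ldots,V_r$ in order.  Let $A$ be the subset of $V_r$ consisting of
$x$ and the vertices reachable from $x$ by successive complete laps.

If $y\notin A$, then the $k+1$ sets
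\begin{equation}\label{split}
A,\ V_1,\ \ldots,\ V_{r-1},\ V_r-A,\ V_{r+1},\ \ldots,\ V_k
\end{equation}
are independent in $G$.  The path given by Lemma~\ref{path} then begins with a
lap from $A$ to $V_r-A$, contrary to the definition of $A$.  Hence $y\in A$.

An $x,y$-walk made of the fewest laps is a path, since two visits to a vertex
would be a multiple of $r$ steps apart, and omitting those steps would save a
lap.  With $e$, this path forms a cycle of length $1\bmod r$.  Its first lap
displays the list $V_1,\ldots,V_{r-1}$, so distinct lists give distinct cycles.
\end{proof}

This completes the proof of the main theorem.  The other two lower bounds
in~\cite{MW} also follow from the splitting~\eqref{split}.  For the first, we
join two paths into a closed walk, as Kim and Picollelli~\cite{KP} did.

\begin{theorem}[Moore and West~\cite{MW}]
Under the hypotheses of Theorem~\ref{main}, with $r\ge3$, the graph $G-e$ has at
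least $\frac12\prod_{i=1}^{r-1}(k-i)$ cycles of length divisible by $r$.
\end{theorem}

\begin{proof}
For each list $V_1,\ldots,V_{r-1}$, laps lead from $x$ to $y$.  In particular
$y\in V_r$, so by symmetry laps also lead from $y$ to $x$.  Together they form a
closed walk, which avoids $e$ because its consecutive vertices lie in different
classes.  A shortest closed subwalk of positive length has length divisible by
$r$, and it is a cycle since $r\ge3$.  Reading this cycle from a vertex of $V_r$
recovers the list up to reversal, so each cycle arises from at most two lists.
\end{proof}

The second bound states that for $k\ge3$ a non-$k$-colorable graph has at least
$k!/2$ cycles of length $1\bmod k$.  The proof in~\cite{MW} is probabilistic.
Kim and Picollelli~\cite{KP} used Kempe chains to find that many through each
vertex of a minimal non-$k$-colorable subgraph.  Their count works for every
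$r$, and again~\eqref{split} supplies the cycles.

\begin{theorem}
Let $x$ be a vertex of a non-$k$-colorable graph $G$ such that $G-x$ is
$k$-colorable.  For $2\le r\le k$, at least $\frac12\prod_{i=0}^{r-1}(k-i)$
cycles of length congruent to $1$ modulo $r$ pass through $x$.
\end{theorem}

\begin{proof}
Fix a proper $k$-coloring of $G-x$.  Choose a list $V_1,\ldots,V_r$ of distinct
classes, in one of $\prod_{i=0}^{r-1}(k-i)$ ways, and let $V_{r+1},\ldots,V_k$
be the rest.  Add $x$ to $V_r$, and define laps and $A$ as before.  No lap runs
from $A$ to $V_r-A$, so by Lemma~\ref{path} some set in~\eqref{split} contains
an edge.  Such an edge must be incident to $x$, so $x$ has a neighbor $y$ in
$A$.

As before, an $x,y$-walk made of the fewest laps combines with $xy$ to form a
cycle of length $1\bmod r$.  In one of the two directions along this cycle, the
$r$ vertices after $x$ display the list.  Thus each cycle arises from at most
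two lists.
\end{proof}

\section{Circular Coloring}\label{sec:circ}

Here too we define a coloring from optimal paths, now with weights on the edges.
The device is familiar from Minty's Theorem~\cite{Min} and its circular version
by Goddyn, Tarsi, and Zhang~\cite{GTZ}.  In effect, it performs the successive
recolorings of~\cite{MW} all at once.

\begin{theorem}[Moore and West~\cite{MW}]\label{circ}
Let $k$ and $d$ be relatively prime positive integers with $k>2d$, and let
$sd\equiv1\pmod k$.  If $G-e$ has a $(k,d)$-coloring and $G$ has none, then some
cycle through $e$ has length congruent to $is$ modulo $k$, where $1\le i\le d$.
\end{theorem}

\begin{proof}
All congruences are modulo $k$.  Let $\phi$ be a $(k,d)$-coloring of $G-e$.
Since $\phi$ fails on $e$, we can name the ends of $e$ so that
$\phi(x)-\phi(y)\equiv j$ with $0\le j<d$.  For $u$ and $v$ adjacent in $G-e$,
define the {\it weight} $w(u,v)$ of the step from $u$ to $v$ by
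\[
\phi(v)-\phi(u)\equiv d+w(u,v),\qquad 0\le w(u,v)\le k-2d .
\]
Note that $w(u,v)+w(v,u)=k-2d$.  Let $p(v)$ be the least total weight of a path
from $x$ to $v$ in $G-e$ if some such path has weight less than $d-j$, and
otherwise let $p(v)=d-j$.  Thus $p(x)=0$, and $p(v)\le p(u)+w(u,v)$ for every
step.  Using this inequality in both directions gives
\[
d\le d+w(u,v)+p(u)-p(v)\le k-d ,
\]
which says that $\phi-p$ is a $(k,d)$-coloring of $G-e$.

Under $\phi-p$, the colors of $x$ and $y$ differ by $j+p(y)$.  This cannot equal
$d$, since $G$ has no $(k,d)$-coloring.  Hence $p(y)<d-j$, and $G-e$ has a path
from $x$ to $y$ of weight $p(y)$.  Let $m$ be its length.  Summing the color
differences along it gives $md+p(y)\equiv-j$.  With $i=d-j-p(y)$, we have
$1\le i\le d$ and $(m+1)d\equiv i$.  Adding $e$ therefore yields a cycle of
length $m+1\equiv is$.
\end{proof}

The formula for $i$ also yields the refinement given in~\cite{MW}.

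\begin{proposition}[Moore and West~\cite{MW}]
If $i=d$ is the only value for which the conclusion of Theorem~\ref{circ} holds,
then at least two cycles of length $1\bmod k$ pass through $e$, and some cycle
of length $0\bmod k$ avoids $e$.
\end{proposition}

\begin{proof}
Having $i=d$ forces $j=p(y)=0$, so $\phi$ increases by exactly $d$ at each step
of the path from $x$ to $y$.  Since $j=0$, we may exchange $x$ and $y$ to obtain
such a path from $y$ to $x$.  The neighbors of $x$ on the two paths have colors
$\phi(x)+d$ and $\phi(x)-d$, which differ because $k>2d$.  With $e$, the paths
thus form two distinct cycles of length congruent to $1$ modulo $k$.

Together the paths form a closed walk in $G-e$.  The length $m$ of a shortest
closed subwalk of positive length satisfies $md\equiv0\pmod k$.  Hence $k$
divides $m$, and the subwalk is a cycle since $k\ge3$.
\end{proof}

\begin{thebibliography}{99}
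\small

\bibitem{BMMN}
R.~C. Brewster, S. McGuinness, B. Moore, and J.~A. Noel,
A dichotomy theorem for circular colouring reconfiguration,
{\it Theoret. Comput. Sci.} 639 (2016), 1--13.

\bibitem{CS}
I. Choi and K. Sieniawski,
The minimum number of cycles of length $0$ modulo $k$ in graphs with no proper
$k$-coloring, arXiv:2611.13580 (2026).

\bibitem{Gal}
T. Gallai, On directed paths and circuits,
in {\it Theory of Graphs} (Proc. Tihany 1966), Academic Press, 1968, 115--118.

\bibitem{GTZ}
L.~A. Goddyn, M. Tarsi, and C.-Q. Zhang,
On $(k,d)$-colorings and fractional nowhere-zero flows,
{\it J. Graph Theory} 28 (1998), 155--161.

\bibitem{KP}
S. Kim and M.~E. Picollelli,
4-chromatic graphs have at least four cycles of length $0\bmod 3$,
{\it Electron. J. Combin.} 31(2) (2024), \#P2.58.

\bibitem{Min}
G.~J. Minty, A theorem on $n$-coloring the points of a linear graph,
{\it Amer. Math. Monthly} 69 (1962), 623--624.

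\bibitem{MW}
B.~R. Moore and D.~B. West, Cycles in color-critical graphs,
{\it Electron. J. Combin.} 28(4) (2021), \#P4.35; arXiv:1912.03754.

\bibitem{Roy}
B. Roy, Nombre chromatique et plus longs chemins d'un graphe,
{\it Rev. Fran\c{c}aise Informat. Recherche Op\'erationnelle} 1 (1967), 129--132.

\bibitem{Tuz}
Zs. Tuza, Graph coloring in linear time,
{\it J. Combin. Theory Ser. B} 55 (1992), 236--243.

\bibitem{WH}
D. de Werra and P. Hansen, Panchromatic chains and paths,
{\it Les Cahiers du GERAD} G-2001-45 (2001).

\bibitem{Zhu}
X. Zhu, Circular colouring and orientation of graphs,
{\it J. Combin. Theory Ser. B} 86 (2002), 109--113.

\end{thebibliography}

\end{document}
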